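\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\T}{{\mathsf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tA}{\tilde A}
\newcommand{\tE}{\tilde E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Four-class Skew-symmetric Association Schemes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Wang found the intersection matrices of 4-class skew-symmetric
association schemes, in three cases, and deduced which conference graphs have a
putative fission of this kind. We prove both theorems by looking at the plane of
skew-symmetric matrices in the adjacency algebra. This plane has two natural
orthogonal bases, and the angle between them determines all parameters. There is
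no case distinction, and the intersection numbers are obtained without character
sums. Ma's description of the character tables, on which the original proofs
depend, is proved along the way. The results on imprimitive schemes and Johnson
schemes follow as short applications.
\end{abstract}

\section{Introduction}

An \emph{association scheme} with $d$ classes on $n$ points is a family of
nonzero $(0,1)$-matrices $A_0=I,A_1,\dots,A_d$ of order $n$ which sums to the
all-one matrix $J$, is closed under transposition, and satisfies
$A_iA_j=\sum_\ell p_{ij}^\ell A_\ell$. We write $R_i$ for the relation with
matrix $A_i$, and $\mathfrak A$ for the real span of the $A_i$. The
\emph{intersection matrix} $B_i$ has $(j,\ell)$-entry $p_{ij}^\ell$. Deleting
row and column $0$ leaves its \emph{principal part} $B_i^{(0)}$. For a
commutative scheme, the \emph{character table} $P=(p_{ji})$ records the
eigenvalue of $A_i$ on the primitive idempotent $E_j$ of
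$\mathfrak A\otimes\mathbb C$, and the numbers $\tr E_j$ are the
\emph{multiplicities}. See \cite{BI} for background.

Throughout, $d=4$ and the scheme is \emph{skew-symmetric}, with $A_4=A_1^\T$ and
$A_3=A_2^\T$. Every scheme with at most four classes is commutative
\cite{Hig}. Hence the symmetric elements of $\mathfrak A$ form a subalgebra, and
$R_1\cup R_4$ is a strongly regular graph. The scheme is called a
\emph{fission} of this graph.

A \emph{putative} scheme is a parameter set that need not be realized by
matrices. Precisely, it is a commutative real algebra with basis
$A_0=I,A_1,\dots,A_4$ and nonnegative integer structure constants, such that
\begin{enumerate}
\item[(i)] $A_1\leftrightarrow A_4$, $A_2\leftrightarrow A_3$ defines an
automorphism $\T$;
\item[(ii)] $p_{ij}^0\ne0$ exactly when $A_j=A_i^\T$, and then
$A_iJ=p_{ij}^0J$, where $J=\sum_\ell A_\ell$;
\item[(iii)] the multiplicities are integers, where $n$ is the sum of the
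valencies in (ii) and $\tr Y$ means $n$ times the coefficient of $I$ in $Y$.
\end{enumerate}
It is a fission of a given strongly regular graph if $I,A_1+A_4,A_2+A_3$
multiply as the adjacency matrices of that graph's 2-class scheme do. Sections
\ref{s:ch}--\ref{s:imp} apply to actual and putative schemes alike.

The main results of Ma and Wang \cite{MW} are the determination of the
intersection matrices \cite[Theorem 2.2]{MW} and the resulting criterion for
conference graphs \cite[Theorem 3.3]{MW}, which settles a question of Song
\cite{Song}. They appear here as Theorems \ref{t:int} and \ref{t:conf}, in
Sections \ref{s:ch} and \ref{s:pseu}. No result of \cite{Ma} or \cite{MW} is
assumed. Sections \ref{s:imp} and \ref{s:john} treat imprimitive schemes and
Johnson schemes, and Section \ref{s:rem} contains some remarks.

We end the introduction with the earlier approaches. Song \cite{Song} stated the
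general shape of $P$. Ma \cite{Ma} proved it by cases on the nonreal eigenvalues
of $A_1$, and solved the orthogonality relations to obtain three types of
tables. This description is also used in later work such as \cite{KSY,Yang}.
In \cite{MW} the intersection numbers are evaluated as cubic character sums,
entry by entry and type by type. For conference graphs, two types are then
excluded and the third is analysed through the irrationality of $\sqrt q$.
Herman and Maleki \cite{HM} study the pseudocyclic case through a
computer-generated system of polynomial equations in seventeen unknowns.
Splitting an algebra into symmetric and skew parts is a standard device. The
closest use of it known to us is by Feng and Momihara \cite[Section 3]{FM}, who
attach a $2\times2$ integer matrix to the skew parts of a translation scheme on
$p^2$ points and its dual. The norm argument in Section \ref{s:pseu} is an
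abstract form of a classical one for character sums; see Remark 1.

\section{Character tables and intersection matrices}\label{s:ch}

Put
\[
\tA_1=A_1+A_4,\quad \tA_2=A_2+A_3,\qquad S_1=A_1-A_4,\quad S_2=A_2-A_3 .
\]
Let $(n,k,\lambda,\mu)$ be the parameters of the graph $\tA_1$, and set $k_1=k$,
$k_2=n-k-1$. The symmetric subalgebra has primitive idempotents
$\tE_0=J/n,\tE_1,\tE_2$, of traces $1,m_1,m_2$. On them $\tA_1$ has eigenvalues
$k_1,r,s$ with $r>s$, and $\tA_2$ has eigenvalues $k_2$, $t=-1-r$, $u=-1-s$.

We use the inner product $\ip YZ=\tr(YZ^\T)/n$, which satisfies
$\ip{WY}Z=\ip Y{W^\T Z}$. The basis $I,\tA_1,\tA_2,S_1,S_2$ is orthogonal, with
squared norms $1,k_1,k_2,k_1,k_2$. The skew elements form the plane
$V=\mathbb RS_1\oplus\mathbb RS_2$. By commutativity, a symmetric element times
a skew element is skew, and a product of two skew elements is symmetric. Also
$JV=0$.

\begin{lemma}\label{l:F}
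The plane $V$ has an orthogonal basis $F_1,F_2$ with $F_j\tE_j=F_j$,
$F_j^2=-\tE_j$ and $\ip{F_j}{F_j}=m_j/n$.
\end{lemma}

\begin{proof}
Since $JV=0$, the plane is the orthogonal sum of $V\tE_1$ and $V\tE_2$. For
$F,G\in V\tE_j$, the product $FG$ is symmetric and fixed by $\tE_j$, so it is a
multiple of $\tE_j$. Taking traces gives $FG=-(n/m_j)\ip FG\tE_j$. If $F\neq0$
and $G\perp F$, then $0=F(FG)=F^2G$ is a nonzero scalar times $G$, so $G=0$.
Thus each summand has dimension at most one, hence exactly one. Take $F_j$ in it
of squared norm $m_j/n$.
\end{proof}

Now $V$ has two orthonormal bases, $\{S_j/\sqrt{k_j}\}$ and
$\{\sqrt{n/m_j}\,F_j\}$. Choose the signs of $F_1,F_2$ so that $S_1$ has
nonnegative coordinates. Interchange $R_2$ and $R_3$ if necessary, which negates
$S_2$. Then
\begin{equation}\label{e:S}
S_1=\sqrt y\,F_1+\sqrt b\,F_2,\qquad S_2=\sqrt z\,F_1-\sqrt c\,F_2,
\end{equation}
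where, for an angle $\theta\in[0,\pi/2]$,
\begin{equation}\label{e:angle}
y=\frac{nk_1}{m_1}\cos^2\theta,\quad b=\frac{nk_1}{m_2}\sin^2\theta,\quad
z=\frac{nk_2}{m_1}\sin^2\theta,\quad c=\frac{nk_2}{m_2}\cos^2\theta .
\end{equation}
We keep this labelling from now on.

\begin{thm}[Ma \cite{Ma}; {\cite[Theorem 2.1]{MW}}]\label{t:char}
With $y,b,z,c$ as in \eqref{e:angle}, the character table is
\[
P=\begin{bmatrix}
1&k_1/2&k_2/2&k_2/2&k_1/2\\
1&\rho&\tau&\bar\tau&\bar\rho\\
1&\sigma&\omega&\bar\omega&\bar\sigma\\
1&\bar\sigma&\bar\omega&\omega&\sigma\\
1&\bar\rho&\bar\tau&\tau&\rho
\end{bmatrix},
\qquad
\begin{aligned}
\rho&=(r+\sqrt{-y})/2,\\ \tau&=(t+\sqrt{-z})/2,\\
\sigma&=(s+\sqrt{-b})/2,\\ \omega&=(u-\sqrt{-c})/2,
\end{aligned}
\]
with multiplicities $1,m_1/2,m_2/2,m_2/2,m_1/2$.
\end{thm}

\begin{proof}
By Lemma \ref{l:F}, the primitive idempotents other than $\tE_0$ are
$(\tE_j\mp\sqrt{-1}\,F_j)/2$, of trace $m_j/2$. On these $F_j$ acts as
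$\pm\sqrt{-1}$. Apply \eqref{e:S} to $(\tA_i\pm S_i)/2$.
\end{proof}

\emph{Type I} of \cite{MW} is the case $\theta=\pi/2$, where $y=c=0$.
\emph{Type II} is the case $\theta=0$, where $b=z=0$; it is written there with
the two rows containing $\omega$ exchanged. \emph{Type III} is the case
$0<\theta<\pi/2$. Its defining equations $m_1y+m_2b=nk_1$, $m_1z+m_2c=nk_2$ and
$m_1\sqrt{yz}=m_2\sqrt{bc}$ are immediate from \eqref{e:angle}.

The element $\tA_1S_j$ is skew and is an integer combination of the $A_i$. So
there are \emph{integers} $\alpha,\beta,\gamma,\delta$ with
\begin{equation}\label{e:act}
\tA_1S_1=\alpha S_1+\beta S_2,\qquad \tA_1S_2=\gamma S_1+\delta S_2 .
\end{equation}
Put $e=k_1/k_2$, $\nu=k-\lambda-1$, $\kappa=k-\mu$ and $\xi=n-2k+\mu-2$. The
usual equations of a strongly regular graph are $\mu=e\nu$ and
\begin{equation}\label{e:srg}
\tA_1^2=k_1I+\lambda\tA_1+e\nu\tA_2,\quad
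\tA_1\tA_2=\nu\tA_1+\kappa\tA_2,\quad
\tA_2^2=k_2I+\frac\kappa e\tA_1+\xi\tA_2 .
\end{equation}

\begin{thm}[{\cite[Theorem 2.2]{MW}}]\label{t:int}
Let $a_\pm=\nu+1+\alpha\pm2\gamma$ and $d_\pm=\kappa-\delta\pm2\beta$. Then
\begin{align*}
4B_1^{(0)}&=\begin{bmatrix}
\lambda+\alpha&ea_+&ea_-&\lambda-3\alpha\\
\nu-1-\alpha&\kappa+\delta&d_+&a_-\\
\nu-1-\alpha&d_-&\kappa+\delta&a_+\\
\lambda+\alpha&e(\nu-1-\alpha)&e(\nu-1-\alpha)&\lambda+\alpha
\end{bmatrix},\\[4pt]
4B_2^{(0)}&=\begin{bmatrix}
\nu-1-\alpha&\kappa+\delta&d_+&a_-\\
d_-/e&\xi-1-\delta&\xi+3+3\delta&d_+/e\\
(\kappa+\delta)/e&\xi-1-\delta&\xi-1-\delta&(\kappa+\delta)/e\\
a_+&\kappa+\delta&d_-&\nu-1-\alpha
\end{bmatrix}.
\end{align*}
Here
\begin{equation}\label{e:Pi}
\alpha=\frac{\Pi}{nk_1},\qquad \delta=\frac{\Gamma}{nk_2},\qquad
k_1\gamma=k_2\beta=\frac\Phi n,
\end{equation}
where $\Pi=m_1ry+m_2sb$, $\Gamma=m_1rz+m_2sc$ and
$\Phi=m_1r\sqrt{yz}-m_2s\sqrt{bc}$. Equivalently,
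\begin{equation}\label{e:trig}
\alpha=r\cos^2\theta+s\sin^2\theta,\quad \delta=r+s-\alpha,\quad
\beta=e\gamma=\sqrt e\,(r-s)\sin\theta\cos\theta .
\end{equation}
In particular, $(\alpha,\beta,\gamma,\delta)$ is $(s,0,0,r)$ for type I and
$(r,0,0,s)$ for type II.
\end{thm}

\begin{proof}
We have $\tA_1F_1=rF_1$ and $\tA_1F_2=sF_2$. Computing $\ip{\tA_1S_i}{S_j}$ from
\eqref{e:act} and from \eqref{e:S} gives \eqref{e:Pi}. Inserting \eqref{e:angle}
gives \eqref{e:trig}.

Since $JS_j=0$, we have $\tA_2S_j=-S_j-\tA_1S_j$. The product $S_iS_j$ is
symmetric, and its coordinates are given by
$\ip{S_iS_j}{Y}=-\ip{S_j}{YS_i}$ for $Y=I,\tA_1,\tA_2$. Thus
\begin{align*}
S_1^2&=-k_1I-\alpha\tA_1+e(1+\alpha)\tA_2,\\
S_1S_2&=-\gamma\tA_1+\beta\tA_2,\\
S_2^2&=-k_2I-e^{-1}\delta\tA_1+(1+\delta)\tA_2 .
\end{align*}
With \eqref{e:act} and \eqref{e:srg}, this is the whole multiplication table.
Expanding $(\tA_i+S_i)(\tA_j\pm S_j)$, we get
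\begin{align*}
4A_1^2&=(\lambda-\alpha)\tA_1+e(\nu+1+\alpha)\tA_2+2\alpha S_1+2\beta S_2,\\
4A_1A_2,\ 4A_1A_3&=(\nu\mp\gamma)\tA_1+(\kappa\pm\beta)\tA_2
 +(\pm\gamma-1-\alpha)S_1+(\pm\delta-\beta)S_2,\\
4A_1A_4&=2k_1I+(\lambda+\alpha)\tA_1+e(\nu-1-\alpha)\tA_2,\\
4A_2^2&=e^{-1}(\kappa-\delta)\tA_1+(\xi+1+\delta)\tA_2
 -2\gamma S_1-2(1+\delta)S_2,\\
4A_2A_3&=2k_2I+e^{-1}(\kappa+\delta)\tA_1+(\xi-1-\delta)\tA_2 .
\end{align*}
The coefficients of $A_1,\dots,A_4$ in these products, together with
$A_2A_1=A_1A_2$ and $A_2A_4=(A_1A_3)^\T$, are the eight rows displayed.
\end{proof}

The three pairs of matrices printed in \cite{MW} result from substituting
$(s,0,0,r)$, $(r,0,0,s)$ and \eqref{e:Pi}, using $k\nu=k_2\mu$ and
$k_2\kappa=k(n-2k+\lambda)$. The matrices $B_3,B_4$ are obtained by applying
$\T$ to the products above. The argument also runs backwards.

\begin{lemma}\label{l:conv}
Take a strongly regular graph with $k_1,k_2,m_1,m_2$ even, and an angle
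$\theta\in[0,\pi/2]$. Define $\alpha,\beta,\gamma,\delta$ by \eqref{e:trig}. If
the resulting $B_1^{(0)},B_2^{(0)}$ have nonnegative integer entries, then the
graph has a putative fission with angle $\theta$.
\end{lemma}

\begin{proof}
Enlarge the algebra $\mathbb R\tE_0\oplus\mathbb R\tE_1\oplus\mathbb R\tE_2$ to
$\mathbb R\tE_0\oplus\mathbb C\tE_1\oplus\mathbb C\tE_2$. Put
$F_j=\sqrt{-1}\,\tE_j$ and $\tr F_j=0$, and let $\T$ be complex conjugation.
Define $S_1,S_2$ by \eqref{e:S} and \eqref{e:angle}, and let $A_1,\dots,A_4$ be
the elements $(\tA_i\pm S_i)/2$. Then $JS_j=0$, and $I,\tA_1,\tA_2,S_1,S_2$ are
orthogonal with squared norms $1,k_1,k_2,k_1,k_2$. So the proofs of Theorems
\ref{t:char} and \ref{t:int} apply. They give the required structure constants
and multiplicities.
\end{proof}

\section{Pseudocyclicity}\label{s:pseu}

A scheme is \emph{pseudocyclic} if its nontrivial multiplicities are equal. By
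Theorem \ref{t:char} this means $m_1=m_2$, that is, $\tA_1$ is a
\emph{conference graph} $C(q)$. Such a graph has
\[
n=q=4f+1,\quad k_1=k_2=m_1=m_2=2f,\quad \lambda=f-1,\quad\mu=f,\quad
r,s=\frac{-1\pm\sqrt q}2 .
\]
Here $q$ need not be a prime power.

\begin{thm}[{\cite[Theorem 3.3]{MW}}]\label{t:conf}
A putative 4-class skew-symmetric fission of $C(q)$ exists if and only if
$q\equiv5\pmod 8$ and $q=g^2+4h^2$ for some integers $g,h$ with
$g\equiv1\pmod4$. The character tables that occur are exactly those of Theorem
\ref{t:char} with
\[
\rho=\bar\omega=\frac{-1+\sqrt q+\sqrt{-2q-2g\sqrt q}}4,\qquad
\tau=\sigma=\frac{-1-\sqrt q+\sqrt{-2q+2g\sqrt q}}4
\]
for such a $g$. All of them satisfy the Krein condition.
\end{thm}

\begin{proof}
Suppose a putative fission exists. The element $K=\tA_1-\tA_2$ satisfies
$K^2=qI-J$. By \eqref{e:act}, $KS_1=gS_1+2hS_2$ with the integers $g=2\alpha+1$
and $h=\beta$. Hence
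\begin{equation}\label{e:norm}
2f(g^2+4h^2)=\ip{KS_1}{KS_1}=\ip{K^2S_1}{S_1}=2fq .
\end{equation}
The product $A_1A_4$ is symmetric, so it equals $fI+a\tA_1+a'\tA_2$ with
$a,a'\in\mathbb Z$. Comparing valencies gives $f=1+2(a+a')$, so
$q\equiv5\pmod8$. Finally $\tA_1^2-\tA_1S_1=2\tA_1A_4$, and the coefficient of
$A_1$ shows that $\alpha\equiv f-1\equiv0\pmod 2$. Thus $g\equiv1\pmod4$.

Conversely, let $q\equiv 5\pmod 8$ and $q=g^2+4h^2$, with $g=4x+1$ and $h\ge0$.
Then $h$ is odd, say $h=2w+1$, and $f=4x^2+2x+4w^2+4w+1$. Choose $\theta$ so that
\begin{equation}\label{e:gh}
(g,2h)=\sqrt q\,(\cos2\theta,\sin2\theta).
\end{equation}
By \eqref{e:trig}, $\alpha=2x$, $\delta=-1-2x$ and $\beta=\gamma=h$. Since $e=1$,
$\nu=\kappa=f$ and $\xi=f-1$, the matrices of Theorem \ref{t:int} are
\[
B_1^{(0)}=\begin{bmatrix}A&B&D&C\\E&E&B&D\\E&D&E&B\\A&E&E&A\end{bmatrix},\qquad
B_2^{(0)}=\begin{bmatrix}E&E&B&D\\D&A&C&B\\E&A&A&E\\B&E&D&E\end{bmatrix},
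\]
where
\begin{align*}
A&=(f-1+\alpha)/4=x(x+1)+w(w+1),\\
B&=(f+1+\alpha+2h)/4=x(x+1)+(w+1)^2,\\
C&=(f-1-3\alpha)/4=x(x-1)+w(w+1),\\
D&=(f+1+\alpha-2h)/4=x(x+1)+w^2,\\
E&=(f-1-\alpha)/4=x^2+w(w+1).
\end{align*}
These are nonnegative integers, so Lemma \ref{l:conv} gives a putative fission.

By \eqref{e:trig}, equation \eqref{e:gh} also holds for the pair $(g,h)$ found
in the first paragraph. So in either direction $y=c=(q+g\sqrt q)/2$ and
$b=z=(q-g\sqrt q)/2$, which gives the stated table. Its principal part is
symmetric, and all nontrivial valencies and multiplicities equal $f$. Hence for
$i,j,\ell\ge1$ the standard formulas for Krein and intersection numbers
\cite[Section II.3]{BI} give
\[
q_{ij}^\ell=\frac1q\Bigl(f^2+\sum_{m=1}^4p_{im}p_{jm}\bar p_{\ell m}\Bigr)
=\frac1q\Bigl(f^2+\sum_{m=1}^4p_{mi}p_{mj}\bar p_{m\ell}\Bigr)
=p_{ij}^\ell\ge0 .\qedhere
\]
\end{proof}

\section{Imprimitivity}\label{s:imp}

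A 4-class skew-symmetric scheme is \emph{imprimitive} if $\tA_1$ or $\tA_2$ is a
disjoint union of cliques. We may assume that $\tA_1$ is the graph $gK_f$, with
$f,g\ge2$.

\begin{thm}[{\cite[Theorem 4.1]{MW}}]
The graph $gK_f$ has a putative 4-class skew-symmetric fission if and only if
$f\equiv g\equiv3\pmod4$. Any such fission has type I.
\end{thm}

\begin{proof}
Here $k_1=r=\kappa=f-1$, $k_2=f(g-1)$, $s=-1$, $\lambda=f-2$, $\nu=0$ and
$\xi=f(g-2)$. So $4p_{12}^1=-1-\alpha=-f\cos^2\theta$, which forces
$\theta=\pi/2$. For this angle, each entry of $B_1^{(0)}$ and $B_2^{(0)}$ is zero
or one of
\[
\frac{f-3}4,\quad\frac{f+1}4,\quad\frac{f-1}2,\quad
\frac{f(g-3)}4,\quad\frac{f(g+1)}4,\quad\frac{f(g-1)}2,
\]
and all six occur. They are nonnegative integers exactly when
$f\equiv g\equiv3\pmod4$. In that case $k_1$, $k_2$, $m_1=g-1$ and $m_2=g(f-1)$
are even, and Lemma \ref{l:conv} applies.
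\end{proof}

\section{Johnson schemes}\label{s:john}

The points of $\mathrm J(v,2)$, $v\ge4$, are the 2-subsets of a $v$-set. Two of
them are adjacent in $\tA_1$ if they meet. In \cite{MW} the next result is proved
with the Krein condition. We use a count on five elements instead.

\begin{prop}[{\cite[Proposition 5.1]{MW}}]
There is no 4-class skew-symmetric fission of $\mathrm J(v,2)$.
\end{prop}

\begin{proof}
Suppose there is one. We have $\lambda=v-2$, $\nu=v-3$, $e=4/(v-3)$, $r=v-4$ and
$s=-2$. Since $k_2=\binom{v-2}2$ is even, $v\ge6$. By \eqref{e:trig},
$-2\le\alpha\le v-4$. As $p_{14}^2=1-(1+\alpha)/(v-3)$ is an integer, $\alpha$ is
$-1$ or $v-4$. The latter gives $4p_{11}^4=10-2v<0$. So $\alpha=-1$, and
\eqref{e:trig} gives $\beta=\sqrt{e(r-\alpha)(\alpha-s)}=2$. Therefore
$p_{11}^2=2$, $p_{14}^2=1$ and $p_{44}^2=p_{11}^3=0$.

The six 2-subsets of a 4-set form an octahedron, whose edges are oriented by
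$R_1$. If $(X,Y)\in R_2$ is an antipodal pair, then within the octahedron $X$ has
outdegree $p_{11}^2+p_{14}^2=3$ and $Y$ has outdegree $p_{14}^2+p_{44}^2=1$. The
three vertices of outdegree $1$ form a face, whose own edges use up all their
outdegree. So this face is a directed cycle, and the six edges joining it to the
opposite face all point towards it. It follows that the opposite face is also a
directed cycle, and that no other face is.

Call a 3-set \emph{cyclic} if its three 2-subsets form a directed cycle. Of two
opposite faces, exactly one consists of the 2-subsets of a 3-set. So every 4-set
contains exactly one cyclic 3-set. But a 5-set has five 4-subsets, and each of
its 3-subsets lies in exactly two of them. This makes $5$ even, a contradiction.
\end{proof}

\section{Concluding remarks}\label{s:rem}

\paragraph{Remark 1}
Let $q\equiv5\pmod8$ be a prime power and $\psi$ a quartic character of
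$\mathrm{GF}(q)$. In the 4-class cyclotomic scheme, $S_1+\sqrt{-1}\,S_2$ and $K$
have entries $\psi(x-x')$ and $\psi^2(x-x')$. Thus $g+2h\sqrt{-1}$ is the Jacobi
sum $\sum_x\psi(x)\psi^2(1-x)$, and \eqref{e:norm} is the classical evaluation of
its absolute value \cite{BEW}. Jacobsthal's proof of the two-square theorem
\cite{Jac} is a mean-square computation of the same kind. The proof of Theorem
\ref{t:conf} shows that the field plays no role in it.

\paragraph{Remark 2}
Two items of \cite{MW} are not reproved here, and are not used above. One is the
fact, quoted there from the theory of cyclotomy, that the cyclotomic scheme
corresponds to the value of $g$ prime to $q$. The other is the pair of numerical
tables. By \eqref{e:trig}, the parameters of any fission are determined by the
graph and the single integer $\alpha\in[s,r]$. So Theorem \ref{t:int} and Lemma
\ref{l:conv} reduce the search for putative fissions of a given graph to testing
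these integers.

\end{document}
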